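# Response theory for quantum Gaussian processes to all orders: optimal bounds from the noise spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuation dissipation theorems give the first-order response of a system, but not the range in which it can be trusted. We determine this range for quantum Gaussian processes, without assuming equilibrium, Markovianity, a gap or a finite number of modes. Every order of the response of the covariance matrix is bounded by two unperturbed quantities: the peak noise $S$ and the variance $v$ of the driven quadratures. In a steady state, no quadratic drive of strength $\lambda$ amplifies the quadratures at a rate above $\pi v/[2S\sinh(\pi/2\lambda S)]$, and this rate is attained. Linear response holds up to times $\exp[(1-\epsilon)\pi/2\lambda S]$, and the exponent is optimal. For a single driven quadrature and for phase-insensitive systems, we also find the exact radius of time-uniform convergence of the response series. The known theorem for Gaussian channels is the first term of our expansion. We illustrate the results with a membrane and a boundary-driven chain.

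## 1. Introduction

A fluctuation dissipation theorem (FDT) predicts the reaction of a system to a weak drive from the correlations it displays when left alone. The equilibrium theorem [1, 2] has been extended to quantum steady states far from equilibrium [3–5]. For continuous variables, Mehboudi, Parrondo and Acín [6] obtained the first-order response of the covariance matrix around the fixed point of a Gaussian channel; see [7] for applications. More recent inequalities compare first-order response with noise, for classical [8] and for exponentially mixing quantum [9] Markov dynamics.

These results concern a derivative at zero drive. They leave open van Kampen's question of how long that derivative describes the actual response [10, 11]. The rigorous answers known to us rely on a spectral gap [12, 13], on integrable decay of correlations [14], or on slow driving of particular gapless models [15]. Gaussian systems with memory have exact master equations [16], but general perturbation bounds for Gaussian baths grow exponentially with time [17]. For Markovian linear quantum systems, a small-gain condition is known to be sufficient for mean-square stability [18, 19].

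In this work we answer the question for Gaussian processes with bounded noise and arbitrary time-dependent quadratic drives. The uncertainty principle bounds dissipation by fluctuations in any state [20]. Causality then determines the full response from its dissipative part, at a cost that is only logarithmic in time. Fluctuations alone therefore control every order of the response for exponentially long times, and we obtain the optimal constants.

Our tools include Dyson resummation, the small-gain argument [18, 19, 21], and the Matsaev–Gohberg–Krein estimate for Volterra operators [22]. To our knowledge, the resulting bounds in terms of noise, their optimality, and the exact radii in Theorem 4 are new.

Section 2 fixes the setting. Section 3 states the results and Section 4 proves them. Section 5 treats Lindbladians and discrete channels, and recovers the theorem of [6]. Section 6 gives examples, including those that establish optimality. Section 7 concludes.

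## 2. Definition of the Gaussian scenario

We consider finitely or infinitely many bosonic modes, baths included, with linear dynamics and a zero-mean Gaussian state. We set $\hbar=1$. A *quadrature* is a real linear combination of positions and momenta with finite variance. In the unperturbed Heisenberg picture,

$$\langle x(t)y(\tau)\rangle=C_{xy}(t,\tau)-\tfrac i2K_{xy}(t,\tau).\tag{1}$$

Here $C_{xy}$ is the symmetrized correlation and $K_{xy}=i[x(t),y(\tau)]$ is a real number. We assume both are continuous. The susceptibility $\chi_{xy}(t,\tau)$ equals $K_{xy}(t,\tau)$ for $t\ge\tau$ and vanishes otherwise.

The drive acts on quadratures $z=(z_1,\dots,z_m)^T$. Without subscripts, $C$, $K$ and $\chi$ denote their $m\times m$ kernels, and also the corresponding operators on $L^2([0,T];\mathbb C^m)$. The kernel (1) and its complex conjugate are positive, so

$$C\pm\tfrac i2K\ge0.\tag{2}$$

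We describe the fluctuations by two numbers $S,v>0$ such that

$$\|C\|\le S,\qquad \sum_j\langle z_j(t)^2\rangle\le v.\tag{3}$$

The process is *stationary* if all two-point functions depend only on time differences. We then define

$$\tilde C(\omega)=\int e^{i\omega t}C(t)\,dt,\qquad \chi''(\omega)=\frac1{2i}\int e^{i\omega t}K(t)\,dt,$$

and require $\|\tilde C(\omega)\|\le S$. Thus $S$ bounds the noise spectrum, and (3) holds for every $T$. Inequality (2) becomes $-\tilde C\le\chi''\le\tilde C$. For $\operatorname{Re}s>0$,

$$\hat\chi(s)=\int_0^\infty e^{-st}\chi(t)\,dt=\frac1\pi\int\frac{\chi''(\omega)}{\omega-is}\,d\omega.\tag{4}$$

A *protocol* is a pair of measurable real $m\times m$ matrix functions $g(t)$ and $Q(t)=Q(t)^T$, each of operator norm at most one. No slowness or periodicity is assumed. Under a drive of strength $\lambda>0$, every quadrature $y$ obeys

$$y_\lambda(t)=y(t)+\int_0^t\chi_{yz}(t,\tau)\,[\lambda g(\tau)z_\lambda(\tau)+\xi(\tau)]\,d\tau,\tag{5}$$

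where $\xi$ is an independent white noise of symmetrized intensity $\lambda Q$.

For symmetric $g$ and $Q=0$, this is the exact Heisenberg (Yang–Feldman [23]) equation for the perturbation $-\frac\lambda2z^Tg(t)z$ of the Hamiltonian. To see this, differentiate $U(\tau)^\dagger y(t)U(\tau)$ in $\tau$, with $U$ the interaction-picture propagator. General $g$ and $Q$ also describe changes of damping and diffusion. Section 5 shows that they cover every perturbation of a Gaussian Lindbladian or channel, including those with indefinite $Q$.

## 3. Framework and main results

Let $\sigma_\lambda(t)$ be the covariance matrix of any finite family of quadratures, driven or not. Let $V_\lambda(t)$ be the variance of one quadrature $y$. On $[0,t]$ define

$$u(\tau)=\chi_{yz}(t,\tau)^T,\qquad c(\tau)=C_{yz}(t,\tau)^T,\qquad (f,h)=\int_0^tf^Th\,d\tau.$$

Solving (5) gives the response in terms of unperturbed two-time functions:

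$$V_\lambda(t)=V_0(t)+2\lambda(w,gc)+\big(w,[\lambda^2gCg^T+\lambda Q]w\big),\qquad w=(1-\lambda\chi^Tg^T)^{-1}u.\tag{6}$$

We write the expansion in powers of $\lambda$ as $\sigma_\lambda=\sigma_0+\sum_{n\ge1}\lambda^n\sigma^{(n)}$. The first order is the linear FDT,

$$V^{(1)}(t)=2(u,gc)+(u,Qu).\tag{7}$$

**Theorem 1 (all orders).** *Let*

$$\Gamma_T=\frac{2S}\pi\Big[4+\ln\Big(1+\frac{vT}S\Big)\Big].$$

*For every process satisfying (3), every protocol, all $t\le T$ and all $n\ge1$,*

$$-8nS\,\Gamma_T^{\,n-1}\sigma_0(t)\le\sigma^{(n)}(t)\le8nS\,\Gamma_T^{\,n-1}\sigma_0(t).\tag{8}$$

*If $q=\lambda\Gamma_T<1$, the error of truncating after order $n\ge0$ lies between $\pm\,8\lambda S(n+1)q^n(1-q)^{-2}\,\sigma_0(t)$.*

Stationarity is not needed, and the number of modes does not appear. The bound has no classical counterpart, since a classical linear system can have arbitrarily little noise at fixed susceptibility. In steady states we can go further.

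### 3.1. The fastest possible instability

**Theorem 2.** *Consider a stationary process.*

*(a) For $\operatorname{Re}s=\kappa>0$,*

$$\|\hat\chi(s)\|\le\gamma(\kappa):=\frac{2S}\pi\operatorname{arsinh}\frac{\pi v}{2S\kappa}.\tag{9}$$

*(b) Define*

$$\kappa_\lambda=\frac{\pi v}{2S\sinh(\pi/2\lambda S)}.\tag{10}$$

*For every protocol, every $\kappa>\kappa_\lambda$ and all $t\ge0$,*

$$|V_\lambda(t)-V_0|\le\frac{4\lambda S(2+\lambda S)}{[1-\lambda\gamma(\kappa)]^2}\,e^{2\kappa t}\,V_0.\tag{11}$$

*(c) Both bounds are optimal. For every $S,v,\kappa$, some process attains equality in (9). For every $S,v,\lambda$, some process and Hamiltonian protocol give $\limsup_{t\to\infty}t^{-1}\ln V_\lambda(t)=2\kappa_\lambda$.*

The proof of (9) uses only positivity of two-point functions. It therefore holds for the Kubo susceptibility of any stationary quantum system with bounded noise, Gaussian or not.

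Equation (10) has the form familiar from Cooper pairing [24] and weakly bound states in two dimensions [25]. Here it limits every time-dependent drive, in and out of equilibrium.

### 3.2. The lifetime of linear response

Fix $0<\epsilon<1$ and set

$$T_\pm(\lambda)=\frac Sv\exp\Big[(1\pm\epsilon)\frac{\pi}{2\lambda S}\Big].$$

**Theorem 3.** *(a) For every stationary process with noise spectrum bounded by $S$,*

$$\sup_{\rm protocols}\ \sup_{t\le T_-(\lambda)}\|\sigma_\lambda(t)-\sigma_0-\lambda\sigma^{(1)}(t)\|=o(\lambda)\qquad(\lambda\to0).\tag{12}$$

*(b) For every $S,v$ there is such a process, independent of $\lambda$, for which a sudden quench gives $\sup_{t\le T_+(\lambda)}V_\lambda(t)\to\infty$ as $\lambda\to0$.*

In case (b) the linear prediction stays within $O(\lambda)$ of $V_0$, by (8). Linear response therefore fails completely. Appendix B extends (12) to the reduced state of finitely many modes in trace norm, and hence to all their bounded observables.

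### 3.3. Validity for all times

For a stationary process, let $\gamma_0=\sup_{\operatorname{Re}s>0}\|\hat\chi(s)\|$, which may be infinite. Let $\lambda_c$ be the radius of convergence of

$$\sum_n\lambda^n\sup\frac{|V^{(n)}(t)|}{V_0},$$

where the supremum runs over times, protocols and quadratures. We call the process *phase insensitive* if every $\chi(t)$ commutes with a fixed real orthogonal matrix $I$ satisfying $I^2=-1$.

**Theorem 4.** *Consider a stationary process with bounded noise spectrum.*

*(a) We have $\lambda_c\ge1/\gamma_0$. Moreover, (8) holds for all $t\ge0$ with $\Gamma_T$ replaced by $\max(\gamma_0,S)$.*

*(b) If $m=1$, then $\lambda_c=1/\gamma_0$.*

*(c) If the process is phase insensitive, then $\lambda_c=1/\gamma_0$. For each $\lambda>\lambda_c$, a monochromatic Hamiltonian protocol produces exponential growth of the covariance matrix.*

Part (a) is a small-gain statement, and parts (b) and (c) are its converses. Two identical independent copies of any process form a phase-insensitive one. Hence $1/\gamma_0$ is always the exact threshold for two jointly driven copies.

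## 4. Proof of main results

### 4.1. The response series

Let $F=\lambda gz_\lambda+\xi$. Equation (5) gives $F=\lambda gz+\xi+\lambda g\chi F$. The Volterra operator $1-\lambda g\chi$ is invertible for every complex $\lambda$, so

$$y_\lambda(t)=y(t)+(u,F)=y(t)+(w,\lambda gz+\xi).$$

Taking the variance proves (6). With $w_k=(\chi^Tg^T)^ku$, its coefficients are

$$V^{(n)}=2(w_{n-1},gc)+\sum_{j+k=n-2}(g^Tw_j,Cg^Tw_k)+\sum_{j+k=n-1}(w_j,Qw_k).$$

For real $f$, apply the Cauchy–Schwarz inequality to $\langle y(t)\,(f,z)\rangle$. This gives $(c,f)^2+\frac14(u,f)^2\le V_0S\|f\|^2$, and therefore

$$\|c\|\le\sqrt{V_0S},\qquad\|u\|\le2\sqrt{V_0S}.\tag{13}$$

It follows that

$$|V^{(n)}|\le4SV_0\big[(n+1)\|\chi\|^{n-1}+(n-1)S\|\chi\|^{n-2}\big].\tag{14}$$

It remains to bound $\chi$. We use the square-wave expansion that underlies the Matsaev–Gohberg–Krein estimate [22].

**Lemma.** *Conditions (2) and (3) imply $\|\chi\|\le\Gamma_T$.*

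*Proof.* Write $\chi=K/2+M$, where $M$ is self-adjoint with kernel $\frac12\operatorname{sgn}(t-\tau)K(t,\tau)$. By (2), $\|K/2\|\le S$.

Take $f$ of unit norm, and define

$$\phi(t)=\int_0^t|f|^2,\qquad f_k=e^{-i\pi(2k+1)\phi}f\quad(k\in\mathbb Z).$$

The map $\phi$ carries $|f|^2dt$ to Lebesgue measure on $[0,1]$, so the $f_k$ are orthonormal. Also, $\operatorname{sgn}(t-\tau)=\operatorname{sgn}(\phi(t)-\phi(\tau))$ almost everywhere where $f(t)$ and $f(\tau)$ are nonzero. The series

$$\operatorname{sgn}x=\sum_{k\in\mathbb Z}\frac{2e^{i\pi(2k+1)x}}{i\pi(2k+1)},\qquad|x|<1,$$

has uniformly bounded symmetric partial sums. Dominated convergence and (2) give

$$|f^\dagger Mf|=\Big|\sum_k\frac{f_k^\dagger Kf_k}{i\pi(2k+1)}\Big|\le\frac2\pi\sum_k\frac{p_k}{|2k+1|},\qquad p_k=f_k^\dagger Cf_k.$$

We have $0\le p_k\le S$, and Bessel's inequality gives $\sum_kp_k\le vT$. Put $n=\lceil vT/2S\rceil$. Assigning the value $S$ to the $2n$ largest weights yields

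$$\|M\|\le\frac{4S}\pi\sum_{j=1}^n\frac1{2j-1}\le\frac{2S}\pi\Big[2+\ln\Big(1+\frac{vT}S\Big)\Big].$$

Adding $\|K/2\|\le S\le4S/\pi$ proves the lemma. ∎

Since $S\le\Gamma_T$, (14) gives $|V^{(n)}|\le8nS\Gamma_T^{n-1}V_0$. Applying this to every linear combination of the chosen quadratures proves (8). The remainder estimate follows from $\sum_{k>n}kq^{k-1}\le(n+1)q^n(1-q)^{-2}$. This proves Theorem 1.

### 4.2. The sharp bound on the susceptibility

We prove Theorem 2(a). Write $is=\zeta=\omega_0+i\kappa$, and set $k(\omega)=1/(\omega-\zeta)$ and $\Lambda=\pi v/S$. Choose unit vectors with $e_1^\dagger\hat\chi(s)e_2=\|\hat\chi(s)\|$.

*Reduction to two scalar densities.* Let $H(\omega)$ be the Hermitian part of $k(\omega)e_2e_1^\dagger$. It has at most one positive and one negative eigenvalue. Denote them by $h_+$ and $-h_-$, with zero for a missing one.

Let $\chi''_\pm$ be the positive and negative parts of $\chi''$, and put $\mu_\pm=\|\chi''_\pm\|/S\in[0,1]$. By (4),

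$$\|\hat\chi(s)\|=\frac1\pi\int\operatorname{tr}(\chi''H)\,d\omega\le\frac S\pi\int(\mu_+h_++\mu_-h_-)\,d\omega.\tag{15}$$

From $-\tilde C\le\chi''\le\tilde C$ we get $\operatorname{tr}|\chi''|\le\operatorname{tr}\tilde C$, whose integral is at most $2\pi v$. Since $\chi''(-\omega)=-\chi''(\omega)^T$, the positive and negative parts carry equal total trace. Hence $\int\mu_\pm\le\Lambda$. The layer-cake formula gives

$$\int\mu_\pm h_\pm\,d\omega\le B_\pm:=\int_0^\infty\min\big(\Lambda,|\{h_\pm>h\}|\big)\,dh.\tag{16}$$

*Level sets.* Put $\alpha=e_1^\dagger e_2$. Computing $\operatorname{tr}H$ and $\operatorname{tr}H^2$ gives

$$h_+-h_-=\operatorname{Re}(\alpha k),\qquad h_+h_-=\tfrac14(1-|\alpha|^2)|k|^2.$$

For $h>0$, the condition $h_\pm>h$ is therefore equivalent to

$$\big[2h(\omega-\omega_0)\mp\operatorname{Re}\alpha\big]^2<1-(2h\kappa\pm\operatorname{Im}\alpha)^2.$$

Each level set is an interval whose length depends on $\alpha$ only through $\operatorname{Im}\alpha$. In computing $B_\pm$ we may thus assume $|\alpha|=1$. Then $h_\pm$ is the positive part of $\pm\operatorname{Re}(\alpha k)$.

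Unless $h_\pm$ vanishes identically, the length of its level sets varies continuously from $0$ to $\infty$. So one level set is an interval $(\omega_\pm,\omega_\pm+\Lambda)$, and $B_\pm$ is the integral of $h_\pm$ over it:

$$B_\pm=\pm\operatorname{Re}(\alpha\ln E_\pm),\qquad E_\pm=1+\frac\Lambda{\omega_\pm-\zeta}.$$

If $h_\pm\equiv0$, the same formula holds with $E_\pm=1$.

*A diameter estimate.* Both $E_\pm$ lie on the circle $|E-1-ib|=b$, where $b=\Lambda/2\kappa$. Circles of this kind also arise in the exponential representation of Herglotz functions [26]. Write

$$\ln E=x+i(\vartheta+\arctan b).$$

The equation of the circle becomes $\cosh x=\sqrt{1+b^2}\cos\vartheta$, with $|\vartheta|<\pi/2$. Hence

$$\sqrt{1+b^2}=\frac{\cosh x}{\cos\vartheta}\ge\cosh x\cosh\vartheta\ge\cosh\sqrt{x^2+\vartheta^2}.$$

The first inequality follows by integrating $\tan\ge\tanh$, and the second by comparing Taylor coefficients. Both $\ln E_\pm$ thus lie within distance $\operatorname{arsinh}b$ of the point $i\arctan b$. Consequently,

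$$B_++B_-\le|\ln E_+-\ln E_-|\le2\operatorname{arsinh}b.$$

Together with (15) and (16), this proves (9).

For part (b), note that $\lambda\gamma(\kappa)<1$ exactly when $\kappa>\kappa_\lambda$. Multiplication by $e^{-\kappa(t-\tau)}$ commutes with $g^T$ and conjugates $\chi^T$ to a convolution with kernel $e^{-\kappa\tau}\chi(\tau)^T$. By Plancherel's theorem and (9), this convolution has norm at most $\gamma(\kappa)$. Thus

$$\|w\|\le\frac{e^{\kappa t}\|u\|}{1-\lambda\gamma(\kappa)}.$$

Inserting this and (13) into (6) proves (11). Part (c) is proved in Section 6.1.

### 4.3. Linear response on exponential time scales

We prove Theorem 3(a). At $T=T_-(\lambda)$ we have $\lambda\Gamma_T\to1-\epsilon$. Thus $\lambda\|\chi\|\le1-\epsilon/2$ for small $\lambda$, and

$$\|w-u\|\le\frac2\epsilon\,\|\lambda\chi^Tg^Tu\|.$$

By stationarity and (13), $u(\tau)=U(t-\tau)$ for a fixed function $U\in L^2(\mathbb R_+)$. Applying (13) to each $z_j$ also shows that the function $\chi(\cdot)$ has $L^2(\mathbb R_+)$ norm at most $2\sqrt{vS}$.

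Split $u$ at $t-\tau=1/\lambda$. The recent part has $L^1$ norm at most $\lambda^{-1/2}\|U\|$, and we apply Young's inequality to it. For the remote part we use $\lambda\|\chi\|\le1$. The result is

$$\|w-u\|\le\frac2\epsilon\Big[2\sqrt{\lambda vS}\,\|U\|+\Big(\int_{1/\lambda}^\infty|U|^2\Big)^{1/2}\Big].$$

This tends to zero uniformly in the protocol and in $t\le T_-$. By (6) and (7),

$$V_\lambda-V_0-\lambda V^{(1)}=2\lambda(w-u,gc)+\lambda(w-u,Q(w+u))+\lambda^2(w,gCg^Tw).$$

Every term is $o(\lambda)$, and polarization gives (12). Part (b) is proved in Section 6.1.

### 4.4. The time-uniform radius

Plancherel's theorem gives $\|\chi\|\le\gamma_0$ on every interval. Theorem 4(a) then follows from (14). Part (b) is proved in Appendix A.

To detect instabilities, take $Q=0$ and consider $K_\lambda(t)=i[z_\lambda(t),z(0)^T]$. Equation (5) and the uncertainty relation give

$$K_\lambda=\chi+\lambda\chi*(gK_\lambda),\qquad|K_\lambda(t)_{jk}|^2\le4v\,\langle z_{\lambda,j}(t)^2\rangle,\tag{17}$$

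where $*$ is causal convolution. If all the variances grow at an exponential rate below $2\kappa$, the Laplace transform of $K_\lambda$ therefore converges absolutely on $\operatorname{Re}s=\kappa$.

For part (c), use $I$ to identify $\mathbb R^m$ with $\mathbb C^{m/2}$. Then $\chi(t)$ becomes a complex matrix $G(t)$, and $\gamma_0=\sup\|\hat G(s)\|$. Let $\lambda>1/\gamma_0$. Since $\hat G(s)\to0$ as $\operatorname{Re}s\to\infty$, there is a point $s_0=\kappa+i\nu$ with $\kappa>0$ and $\lambda\|\hat G(s_0)\|=1$. Choose unit vectors with $\lambda\hat G(s_0)e_2=e_1$.

There is an antilinear isometric involution $\mathcal C$ with $\mathcal Ce_1=e_2$. To construct it, rephase $e_1$ so that its inner product with $e_2$ is real. Choose an orthonormal basis in which both vectors are real. Compose complex conjugation with a real reflection exchanging them, and multiply by a phase to undo the rephasing.

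Set $g(t)=e^{2i\nu t}\mathcal C$. As a real matrix, $g(t)$ is an orthogonal involution and hence symmetric. It is thus a Hamiltonian protocol.

Suppose the variances grow at a rate below $2\kappa$. For any vector $e$, (17) shows that $x(t)=K_\lambda(t)e$ satisfies

$$\hat x(s_0)=\hat G(s_0)f,\qquad f=e+\lambda\mathcal C\hat x(s_0).$$

Hence $f-\lambda\mathcal C\hat G(s_0)f=e$ is solvable for every $e$. But this real-linear map annihilates $e_2$, so it is not onto. The contradiction proves exponential growth. Since the variances are bounded for $\lambda<\lambda_c$, we conclude that $\lambda_c=1/\gamma_0$.

## 5. FDT for Lindbladians and discrete channels

Let $R$ collect the quadratures of $N$ modes, with $[R,R^T]=iJ$ and $J^2=-1$. A Gaussian Lindbladian gives

$$\dot\sigma=A\sigma+\sigma A^T+D,\qquad D-\tfrac i2(AJ+JA^T)\ge0.$$

Let $X(t,\tau)$ be the propagator of $A$. For $t\ge\tau$,

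$$\langle R(t)R(\tau)^T\rangle=X(t,\tau)\big[\sigma(\tau)+\tfrac i2J\big].$$

This kernel is positive. It is the covariance of a linear stochastic equation with initial covariance $\sigma(0)+iJ/2$ and the positive noise matrix above. In particular, $\chi_{RR}=-XJ$.

Take $z=BR$, and perturb $A$ and $D$ by $\lambda\,\delta A$ and $\lambda\,\delta D$, where

$$\delta A=-JB^TgB,\qquad\delta D=JB^TQBJ^T.\tag{18}$$

With $B=1$, every perturbation has this form. For $Q\ge0$, Duhamel's formula is exactly (5), so (6) holds. Both sides of (6) are affine in $Q$, so it also holds for indefinite $Q$. Our estimates are uniform in the protocol. They therefore cover generators that depend nonlinearly on $\lambda$, by letting the protocol depend on $\lambda$.

Around a steady state $\sigma_0$, modulate a fixed perturbation in time. Equation (7) then gives the response function

$$\Phi(t)=e^{At}(\delta A\,\sigma_0+\sigma_0\delta A^T+\delta D)e^{A^Tt}.$$

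If the fixed point has a derivative $\varsigma$ in $\lambda$, the bracket equals $-(A\varsigma+\varsigma A^T)$. We obtain

$$\Phi(t)=-\partial_t\big(e^{At}\varsigma e^{A^Tt}\big),$$

which is the main formula of [6]. When $A$ is stable, $S$ and $\gamma_0$ are finite. Theorem 4 then supplies all higher orders and an error bound valid for all times.

Theorem 1 also covers channels $\sigma_t=X_t\sigma_{t-1}X_t^T+Y_t$, with $X_t$ and $Y_t$ perturbed as in (18). Integrals become sums over $\{0,\dots,T\}$, and $g$ becomes the contraction $(gf)_t=g_tf_{t-1}$, with $(gf)_0=0$ and $Q_0=0$. Complete positivity again gives (2).

The only further change is that $\chi=M+K/2+K_{\rm diag}/2$ includes the diagonal blocks. The lemma applied to step functions bounds the first two terms, and $\|K_{\rm diag}/2\|\le S$. Thus (8) holds with $\Gamma_T$ replaced by $\Gamma_{T+1}+S$.

## 6. Examples

### 6.1. Flat bands and a membrane

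Consider a continuum of oscillators in their ground state, and let

$$z=\sqrt{S/\pi}\int_\ell^L(a_\omega+a_\omega^\dagger)\,d\omega,\qquad L-\ell=\Lambda=\pi v/S.$$

The variance is $v$, and the noise spectrum equals $S$ for $\ell<|\omega|<L$ and zero elsewhere. The susceptibility is

$$\chi(t)=\frac{2S}\pi\int_\ell^L\sin\omega t\,d\omega,\qquad\hat\chi(s)=\frac S\pi\ln\frac{s^2+L^2}{s^2+\ell^2}.$$

*Proof of Theorem 2(c).* Choose $L\ell=\kappa^2$. Then $\hat\chi(\kappa)=(2S/\pi)\ln(L/\kappa)$ and $L/\kappa-\kappa/L=\Lambda/\kappa$. This is equality in (9).

Now take $\kappa=\kappa_\lambda$ and the quench $g=1$, $Q=0$, so that $\lambda\hat\chi(\kappa)=1$. If the variance grew at a rate below $2\kappa$, (17) would give

$$[1-\lambda\hat\chi(\kappa)]\hat K_\lambda(\kappa)=\hat\chi(\kappa).$$

The left side vanishes and the right side does not. Together with (11), this shows that the rate is exactly $2\kappa_\lambda$. ∎

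*Proof of Theorem 3(b).* Take $\ell=0$. This describes the displacement of one point of a two-dimensional Debye membrane at zero temperature. Now $\chi(t)=2S(1-\cos\Lambda t)/\pi t\ge0$, and $\lambda\hat\chi(\kappa)=1$ at

$$\kappa=\Lambda\big(e^{\pi/\lambda S}-1\big)^{-1/2}\ge\Lambda e^{-\pi/2\lambda S}.$$

For the same quench, $P(t)=1+\lambda\int_0^tK_\lambda$ solves $P=1+\lambda\chi*P$. The function $e^{\kappa t}$ solves the same equation with the source $1$ replaced by

$$\lambda\int_0^\infty\chi(t+\tau)e^{-\kappa\tau}d\tau=\frac{2\lambda S}\pi\int_0^\Lambda\frac{\kappa\sin\omega t+\omega\cos\omega t}{\kappa^2+\omega^2}\,d\omega\le1+\lambda S.$$

Since $\chi\ge0$, iteration gives $e^{\kappa t}\le(1+\lambda S)P(t)$. Therefore

$$\max_{t\le T_+}K_\lambda(t)\ge\frac1{\lambda T_+}\Big(\frac{e^{\kappa T_+}}{1+\lambda S}-1\Big).$$

We have $\kappa T_+\ge\pi e^{\epsilon\pi/2\lambda S}$, so the right side diverges as $\lambda\to0$. By (17), so does the maximal variance. ∎

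This obstruction also applies within the Markovian class of [6]. Replace the continuum by modes at frequencies $(j-\frac12)\delta$, each damped into vacuum at amplitude rate $\eta$. The noise spectrum is a Riemann sum of Lorentzians, bounded by $S(1+\delta/\pi\eta)$. As $\eta\to0$ and $\delta/\eta\to0$, the kernels and hence $V_\lambda(t)$ converge on bounded time intervals. No larger exponent can therefore hold uniformly over finite Lindbladians with unique steady states.

### 6.2. A boundary-driven chain

Take $N\ge3$ modes with Hamiltonian $a^\dagger ha$, unit nearest-neighbour hopping and arbitrary site frequencies $|\varepsilon_j|\le W$. Both ends are damped at amplitude rate $\eta$ by thermal Lindblad baths, with possibly different occupations at most $\bar n$. Let $\Pi$ project onto the end sites.

The drift $-ih-\eta\Pi$ is stable, because no eigenvector of $h$ vanishes at the first site. Its decay rates sum to $2\eta$, so the gap is at most $2\eta/N$. Estimates based on this gap degenerate with the length.

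We drive both quadratures of site 2. The process is phase insensitive, with

$$\hat G(-i\omega)=\psi_2,\qquad\psi=(h-\omega-i\eta\Pi)^{-1}e_2,$$

where $e_2$ is the basis vector of that site. The imaginary part of the equation for $\psi$, and its first row, give

$$\operatorname{Im}\psi_2=\eta(|\psi_1|^2+|\psi_N|^2),\qquad(\varepsilon_1-\omega-i\eta)\psi_1+\psi_2=0.$$

Hence $|\psi_2|\le\eta+(\omega-\varepsilon_1)^2/\eta$. For $|\omega|\ge W+2+\eta$, the matrix $h-\omega$ is definite and $|\psi_2|\le1/\eta$. The maximum principle now yields

$$\gamma_0\le\eta+\frac{(2W+2+\eta)^2}\eta.$$

The noise spectrum is bounded by $(2\bar n+1)\sup_\omega\operatorname{Im}\psi_2\le(2\bar n+1)\gamma_0$.

Theorem 4 therefore controls the covariance matrix of the entire chain for all times and all protocols. The bounds are independent of length and disorder, although the gap closes. The exact threshold for parametric instability is $1/\gamma_0$.

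## 7. Conclusions

We have extended the FDT for Gaussian channels to all orders and to processes with memory and without a gap. The unperturbed noise fixes the fastest possible parametric instability and the guaranteed lifetime of linear response. Restoring units, that lifetime has the optimal exponent $\pi\hbar/2\lambda S$. Both predictions can be made from a measured noise spectrum, without a microscopic model.

Our results concern quadratic perturbations and bounded noise. We have not determined the behaviour at the borderline $\epsilon=0$ of Theorem 3, or the exact radius for a single phase-sensitive system with several driven quadratures. Since (9) holds beyond Gaussian systems, it is natural to ask whether it also limits the nonlinear response of interacting ones.

## Appendix A. The exact radius for one quadrature

Suppose $m=1$ and $\lambda_c>1/\gamma_0$. Choose $s$ in the right half-plane with $|\hat\chi(s)|>1/\lambda_c$, and set $\lambda=1/\hat\chi(s)$. For $y=z$, $g=1$ and $Q=0$, the analytic continuation $V_\lambda(t)$ is then bounded in time, because $|\lambda|<\lambda_c$. We show that this is impossible.

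View $z(t)$ as a vector of norm $\sqrt v$ in the real Hilbert space defined by $C$, and extend the inner product bilinearly. Then $V_\lambda(t)$ is the bilinear square of

$$z_\lambda=z+r*z,\qquad\hat r=\frac{\lambda\hat\chi}{1-\lambda\hat\chi}.$$

In each half-plane $\operatorname{Re}s\ge\beta>0$, the function $\hat\chi$ tends to zero at infinity. So $\hat r$ has finitely many poles there. Let $s_j=\kappa+i\nu_j$ be those of largest real part $\kappa>0$. Choose $\beta\in(0,\kappa)$ such that there are no other poles with $\operatorname{Re}s\ge\beta$.

Subtracting the principal parts leaves a function in the Hardy space $H^2$ of that half-plane. The Paley–Wiener theorem gives

$$r(t)=\sum_jp_j(t)e^{s_jt}+r_0(t),\qquad\int_0^t|r_0|=O(e^{\beta t}),$$

with nonzero polynomials $p_j$. Keep those of maximal degree $d$, with leading coefficients $b_j\ne0$. Then, in norm,

$$z_\lambda(t)=t^de^{\kappa t}\Big[\sum_jb_je^{i\nu_jt}Z_j+o(1)\Big],\qquad Z_j=\int_0^\infty e^{-s_j\tau}z(\tau)\,d\tau.$$

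The bilinear square of the sum is a trigonometric polynomial. If $\nu_1$ is the largest retained frequency, the coefficient of $e^{2i\nu_1t}$ is

$$b_1^2\int_0^\infty\!\!\int_0^\infty e^{-s_1(\tau+\tau')}C(\tau-\tau')\,d\tau\,d\tau'=\frac{b_1^2\,\hat C(s_1)}{s_1}.$$

This is nonzero, because $\operatorname{Re}\hat C(s_1)$ is a Poisson integral of the nonnegative, nonzero noise spectrum. A nonzero trigonometric polynomial does not tend to zero. Thus $V_\lambda(t)$ is unbounded, which proves Theorem 4(b).

## Appendix B. Response of the reduced state

Let $\rho_\sigma$ be the Gaussian state of finitely many modes with covariance $\sigma$. For a real symmetric matrix with spectral decomposition $\delta=\sum_j\delta_je_je_j^T$, define

$$\mathcal L_\delta\rho=-\tfrac12\sum_j\delta_j[x_j,[x_j,\rho]],\qquad x_j=e_j^TJR.$$

This double-commutator form of the derivative of a Gaussian state is also used in [27]. The map $\mathcal L_\delta$ multiplies the characteristic function $\operatorname{tr}(\rho e^{ik^TR})$ by $-k^T\delta k/2$. If $\sigma$ and $\sigma+\delta$ are covariance matrices, Taylor's formula for that function gives

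$$\rho_{\sigma+\delta}-\rho_\sigma-\mathcal L_\delta\rho_\sigma=\int_0^1(1-\theta)\,\mathcal L_\delta^2\rho_{\sigma+\theta\delta}\,d\theta.$$

Four nested commutators produce 16 terms $O_1\rho O_2$, where $O_1$ and $O_2$ are products of quadratures of total degree four. For a Gaussian state of covariance $\sigma'$, the Cauchy–Schwarz inequality and Wick's theorem give

$$\|O_1\rho O_2\|_1\le\big[\langle O_1^\dagger O_1\rangle\langle O_2O_2^\dagger\rangle\big]^{1/2}\le\sqrt{105}\,\|\sigma'\|^2.$$

The Taylor remainder therefore has trace norm at most $21\|\delta\|_1^2(\|\sigma\|+\|\delta\|)^2$. In the same way, $\|\mathcal L_\delta\rho_\sigma\|_1\le2\sqrt3\,\|\delta\|_1\|\sigma\|$.

Now set $\delta=\sigma_\lambda(t)-\sigma_0$, which is $O(\lambda)$ for $t\le T_-(\lambda)$ by Theorem 1. With (12), we obtain

$$\big\|\rho_\lambda(t)-\rho_0-\lambda\mathcal L_{\sigma^{(1)}(t)}\rho_0\big\|_1=o(\lambda),$$

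uniformly over physical protocols and $t\le T_-(\lambda)$. This includes pure states, for which the symmetric logarithmic derivative used in [6] need not exist.
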